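# Activation of post-quantumness in generalised EPR scenarios without additional parties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalised Einstein-Podolsky-Rosen (EPR) scenarios admit assemblages that are post-quantum and yet produce only quantum correlations when probed directly. Known activation protocols expose them by adding parties and independent, self-tested sources. Here we show that the original parties suffice. For any number of parties, one use of any finite-dimensional post-quantum non-signalling channel, assisted by ebits shared among those parties, violates the Tsirelson bound of a Bell inequality. The bound holds for all quantum states and measurements, with no assumption of independent sources or exact self-testing. In a fixed scenario, a resource at distance $\Delta$ from the quantum set yields correlations at distance $\Omega(\Delta^2)$ from the quantum correlations, using $O(\log(2/\Delta))$ ebits. We also show that the post-quantum weight of a resource equals the supremum of the weights of the correlations it can generate.

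## I. Introduction

In an EPR scenario, Alice measures her part of a shared system, and one studies the assemblage of conditional states left with Bob. With two parties, every non-signalling assemblage has a quantum realisation [1]. Post-quantum assemblages appear once there are several Alices [2], or once Bob processes his system. The main bipartite generalisations are:

- the Bob-with-input scenario [3], where Bob has a classical input and a quantum output;
- the measurement-device-independent (MDI) scenario [4, 5], where he has a quantum input and a classical output;
- the channel scenario [5, 6], where both his input and his output are quantum.

All these assemblages are non-signalling channels with some classical systems. The post-quantum ones are those beyond the reach of local operations and shared entanglement (LOSE) [7, 8].

Some post-quantum assemblages give only quantum correlations when Bob measures his system [3]. Sainz, Skrzypczyk and Hoban [9] showed that standard multipartite assemblages of this kind can be *activated*: in a larger network, they produce post-quantum correlations. Zjawin, Hoban, Skrzypczyk and Sainz [10] extended this to the three scenarios above. Both works build on the entanglement certification of Bowles et al. [11].

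The protocols of Ref. [10] have three limitations. First, they add one or two parties, so they do not decide whether Alice and Bob can produce post-quantum correlations themselves. Second, their quantum bound presupposes independent sources and an exact self-test, and so is not a Tsirelson bound in the usual sense, as the authors note. Third, they treat particular types of assemblage. Ref. [10] asks whether some other type, such as a multipartite generalised assemblage, resists activation.

In this paper we remove all three limitations and answer that question in the negative. Every post-quantum non-signalling channel can be converted by LOSE into post-quantum correlations among the same parties, with a quantitative tolerance to noise (Theorems 3 and 5). Tsirelson bounds were used in Ref. [7] as a necessary condition for a channel to be quantum, and our result makes them a complete criterion. We further show that activation can preserve the post-quantum weight to arbitrary precision (Theorem 6).

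Our method lets each party remotely prepare the quantum input of a neighbour. The difficulty is that the preparing party learns this input. A quantum device could then let that party's output depend on it and mimic a post-quantum resource. We prevent this by hiding the input in a random Clifford subsystem of a larger register.

The closest technique is that of Grilo [12], where one prover measures many halves of ebits and only the other is told which ones matter. There the measuring prover has no further output, so this difficulty does not arise. Random Clifford encodings are familiar from quantum authentication [13]. Our self-test is a multipartite variant of the Pauli braiding test [14, 15], analysed with the Gowers–Hatami isometry [16]. The main text presents the protocols, and the technical proofs are in the appendices.

## II. Multipartite measurement-device-independent scenario

### A. Description of the scenario

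There are $N\ge2$ parties. Party $k$ has an $m$-qubit input $T_k$, of dimension $d=2^m$, and an output $a_k$ from a finite set. We write $T=T_1\otimes\dots\otimes T_N$ and $\mathbf a=(a_1,\dots,a_N)$. This is the multipartite form of the semiquantum scenario of Ref. [17].

**Definition 1 (Non-signalling MDI assemblages).** An MDI assemblage is a POVM $\mathbf M=\{M_{\mathbf a}\}$ on $T$ such that, for every $k$, the operators $\sum_{a_k}M_{\mathbf a}$ act as the identity on $T_k$.

A quantum realisation is an expression
$$M_{\mathbf a}=\langle\xi|E^1_{a_1}\otimes\dots\otimes E^N_{a_N}|\xi\rangle,\tag{1}$$
where $\xi$ is a unit vector in a finite-dimensional space $\mathcal E_1\otimes\dots\otimes\mathcal E_N$ and $\{E^k_a\}_a$ is a POVM on $T_k\otimes\mathcal E_k$.

For each type of resource, including Bell correlations, $\mathcal Q$ denotes the closure of the set of resources with a finite-dimensional tensor-product realisation. It is convex, compact and invariant under complex conjugation. A resource is *post-quantum* if it lies outside $\mathcal Q$. Equivalently, it violates the quantum bound of some linear functional, which is the property used in Ref. [10].

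### B. The activation protocol

A *string* is a tensor product of Pauli matrices $I,X,Y,Z$ with a sign $\pm$. A *stabiliser basis* is the joint eigenbasis of a maximal commuting family of strings. Let $\mathrm{St}_r$ be the set of $r$-qubit stabiliser states, with one vector fixed in each ray. Each $\phi\in\mathrm{St}_r$ lies in a unique stabiliser basis $L(\phi)$, which also contains the complex conjugate $\bar\phi$ up to a phase. Clifford unitaries are taken modulo phases.

Fix $n\ge m+3$ and put $D=2^n$. The parties form a ring, with indices taken modulo $N$. Party $k$ holds $n$-qubit registers $R_k$ and $S_k$, and each pair $S_kR_{k+1}$ is in the state $D^{-1/2}\sum_j|jj\rangle$. We call the total state $\Phi$. Party $k$ has two kinds of setting.

- A *test setting* is a stabiliser basis of $R_kS_k$. The party measures in this basis and reports the outcome. The assemblage receives a fixed input, and its output is ignored.
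- An *activation setting* is a pair $(U,L)$ of a Clifford unitary and a stabiliser basis on $n$ qubits. The party applies $U$ to $R_k$, feeds the first $m$ qubits into the assemblage and obtains $a_k$. The party also measures $S_k$ in the basis $L$. If the outcome is $\bar\phi_{k+1}$, the report is $(a_k,\phi_{k+1})$, so $\phi_{k+1}$ is the state prepared on $R_{k+1}$.

This defines an $N$-partite correlation $p_n$. It is analysed in two steps, both of which are defined for any correlation $p$ with these settings and outcomes.

**Step 1:** *Self-testing of the shared ebits.*

An outcome assigns a value $\pm1$ to each string that is diagonal in the measured basis. For an activation setting, these strings act on $S_k$ only. Call a joint outcome *inconsistent* if it assigns values with product $-1$ to strings $P_1,\dots,P_N$, one per party, whose tensor product fixes $\Phi$. Let $\eta_{\mathbf x}(p)$ be the probability of an inconsistent outcome at the joint setting $\mathbf x$, and put
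$$\eta(p)=\max_{\mathbf x}\eta_{\mathbf x}(p).$$
The assemblage does not act on any register involved in these checks, so $\eta(p_n)=0$.

**Step 2:** *Certification of post-quantumness.*

Let $\tau=\tau_1\otimes\dots\otimes\tau_N$ with $\tau_k\in\mathrm{St}_m$. Draw Clifford unitaries $U_k$ and states $\zeta_k\in\mathrm{St}_{n-m}$ uniformly and independently, and set
$$\phi_k\propto U_k^\dagger(\tau_k\otimes\zeta_k),\qquad x_k=\big(U_k,L(\phi_{k+1})\big).\tag{2}$$
Define
$$\hat p(\mathbf a|\tau)=D^N\,\mathbb E\;p(\mathbf a,\boldsymbol\phi|\mathbf x).\tag{3}$$
This is a linear functional of $p$ with non-negative coefficients. The distribution (2) only specifies these coefficients, and the parties may choose their settings independently.

In the protocol, each $\boldsymbol\phi$ occurs with probability $D^{-N}$, and under (2) the assemblage then receives $\tau$. Hence
$$\hat p_n(\mathbf a|\tau)=\langle\tau|M_{\mathbf a}|\tau\rangle.\tag{4}$$

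One can draw $\zeta_k$ by choosing first a basis and then one of its $D/d$ elements. The second choice does not affect $\mathbf x$, so $\hat p$ is $d^N$ times an average of probabilities of events. Therefore
$$|\hat p(\mathbf a|\tau)-\hat q(\mathbf a|\tau)|\le d^N\max_{\mathbf x}\mathrm{TV}\big(p(\cdot|\mathbf x),q(\cdot|\mathbf x)\big),\tag{5}$$
where TV is the total variation distance and $\mathbf x$ ranges over activation settings.

The central fact is that (4) holds approximately, with a *quantum* assemblage, for every quantum correlation that nearly passes Step 1. It is proved in Appendices A and B.

**Lemma 2.** There is an absolute constant $C$ such that the following holds with $\kappa=CNd^N$. For every correlation $q\in\mathcal Q$ there is an MDI assemblage $\{Q_{\mathbf a}\}\in\mathcal Q$ with
$$\big|\hat q(\mathbf a|\tau)-\langle\tau|Q_{\mathbf a}|\tau\rangle\big|\le\kappa\sqrt{\eta(q)}+7N\sqrt{d/D}\qquad\text{for all }\mathbf a,\tau.\tag{6}$$

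Now let $\mathbf M$ be post-quantum. The projectors $|\tau\rangle\langle\tau|$ span the Hermitian operators on $T$. A hyperplane separating $\mathbf M$ from $\mathcal Q$ thus gives real coefficients with $\sum|\beta_{\mathbf a,\tau}|=1$ such that
$$\sum_{\mathbf a,\tau}\beta_{\mathbf a,\tau}\langle\tau|Q_{\mathbf a}|\tau\rangle\ge0\ \text{ on }\mathcal Q,\qquad\sum_{\mathbf a,\tau}\beta_{\mathbf a,\tau}\langle\tau|M_{\mathbf a}|\tau\rangle=-\gamma<0.\tag{7}$$
Any constant term has been absorbed using the normalisation of POVMs. Define the Bell functional
$$\mathcal I[p]=\sum_{\mathbf a,\tau}\beta_{\mathbf a,\tau}\,\hat p(\mathbf a|\tau)+\frac{\kappa^2}{\gamma}\sum_{\mathbf x}\eta_{\mathbf x}(p)+\frac\gamma2.\tag{8}$$
Equation (4) gives $\mathcal I[p_n]=-\gamma/2$. If $7N\sqrt{d/D}\le\gamma/4$, then Lemma 2 gives, for every $q\in\mathcal Q$,
$$\mathcal I[q]\ge-\kappa\sqrt{\eta(q)}+\frac{\kappa^2}{\gamma}\eta(q)+\frac\gamma4=\frac1\gamma\Big(\kappa\sqrt{\eta(q)}-\frac\gamma2\Big)^2\ge0.$$
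We have obtained the following result.

**Theorem 3.** Let $\mathbf M$ be a post-quantum $N$-partite MDI assemblage with a witness (7), and let $2^n\ge(28N/\gamma)^2d$. Then $\mathcal I[q]\ge0$ for all $N$-partite quantum correlations $q$, whereas $\mathcal I[p_n]=-\gamma/2$.

The local operations depend only on $m$ and $n$. The witness enters only through the choice of $n$ and the processing of the data.

## III. Multipartite channel scenario

### A. Description of the scenario

We now give party $k$ an arbitrary finite-dimensional input $\mathcal H^{\rm in}_k$ and output $\mathcal H^{\rm out}_k$.

**Definition 4 (Non-signalling channels).** A channel $\Lambda$ from $\bigotimes_k\mathcal H^{\rm in}_k$ to $\bigotimes_k\mathcal H^{\rm out}_k$ is non-signalling if, for every $k$, there is a channel $\Lambda_k$ of the other parties with $\mathrm{tr}_{\mathcal H_k^{\rm out}}\circ\Lambda=\Lambda_k\circ\mathrm{tr}_{\mathcal H_k^{\rm in}}$.

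A quantum realisation consists of local channels acting on the inputs and a shared state. Classical systems are modelled by local dephasing. The definition therefore includes Bell correlations, the three scenarios of Ref. [10], and their multipartite versions.

In a *LOSE operation* [8], the parties share an entangled state and apply local channels, with local memory, before and after one use of $\Lambda$. Such operations are linear and do not increase diamond-norm distances. They preserve complete positivity, the non-signalling conditions and $\mathcal Q$. Hence they cannot increase either of the quantities
$$\Delta(\Lambda)=\min_{Q\in\mathcal Q}\tfrac12\|\Lambda-Q\|_\diamond,\qquad w(\Lambda)=1-\max\{t\ge 0:\ \Lambda-tQ\text{ is completely positive for some }Q\in\mathcal Q\}.$$

For correlations, the distance is the total variation distance at the worst setting. The *post-quantum weight* $w$ is the least $w$ for which $\Lambda=(1-w)Q+w\Lambda'$ with $Q\in\mathcal Q$ and $\Lambda'$ non-signalling. It is the analogue of the nonlocal content of Ref. [18].

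### B. The activation protocol

We first convert $\Lambda$ into an MDI assemblage $\mathbf M$, following Schmid et al. [8]. Each party takes an extra input with the dimension of $\mathcal H_k^{\rm out}$. The party performs a complete generalised Bell measurement on this input and the output of $\Lambda$, and reports the outcome. To obtain $m$-qubit inputs, each party first applies a channel that inverts a fixed isometric embedding of the total input space into $m$ qubits.

This conversion is locally reversible. Feeding half of a maximally entangled state into the extra input teleports the output of $\Lambda$ to the other half, where it can be corrected. Thus
$$\Delta(\mathbf M)=\Delta(\Lambda),\qquad w(\mathbf M)=w(\Lambda).\tag{9}$$

Unlike Ref. [10], we keep all outcomes of the Bell measurement. This matters for general witnesses. For example, the functional $\sum_{a,x,y}(-1)^y\,\mathrm{tr}\,\sigma_{a|xy}$, with $y\in\{0,1\}$, vanishes on all Bob-with-input assemblages, so any multiple of it can be added to a witness. It need not vanish after post-selection on an outcome of an untrusted measurement.

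We now apply the protocol of Sec. II B to $\mathbf M$ and obtain $p_n$. Let $q\in\mathcal Q$ be closest to $p_n$, and put $\delta=\Delta(p_n)\le1$. Then $\eta(q)\le\delta$, and Eqs. (4)–(6) give $\{Q_{\mathbf a}\}\in\mathcal Q$ with
$$\max_{\mathbf a,\tau}\big|\langle\tau|M_{\mathbf a}-Q_{\mathbf a}|\tau\rangle\big|\le d^N\delta+\kappa\sqrt\delta+7N\sqrt{d/D}.$$
The left-hand side is a norm on a finite-dimensional space that does not depend on $n$. It is therefore equivalent to the diamond norm, with constants independent of $n$. Together with (9) and the monotonicity of $\Delta$, this proves our main result.

**Theorem 5.** Fix $N\ge2$ and the input and output dimensions. There is a constant $K$ such that, for every non-signalling channel $\Lambda$ and every $n\ge m+3$,
$$\Delta(p_n)\le\Delta(\Lambda)\le K\Big(\sqrt{\Delta(p_n)}+2^{-n/2}\Big).\tag{10}$$
In particular, $\Lambda$ is post-quantum if and only if a LOSE operation converts it into post-quantum Bell correlations among the same $N$ parties.

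Once $n\ge2\log_2(2K/\Delta(\Lambda))$, Eq. (10) gives $\Delta(p_n)\ge\Delta(\Lambda)^2/(4K^2)$. Any noise that moves the statistics by less than this amount leaves them post-quantum, whether it affects the resource, the ebits or the measurements. Appendix D treats the Bob-with-input example of Ref. [10], for which one ebit suffices.

### C. Activation without loss of weight

Correlations generated from $\Lambda$ have weight at most $w(\Lambda)$. Conversely, any quantum component of $p_n$ passes Step 1 with certainty, so Lemma 2 turns it into a candidate quantum component of $\mathbf M$. This alone controls positivity only on products of stabiliser states. In Appendix C we use further shared entanglement to obtain positivity on all states, which proves the following.

**Theorem 6.** For every $N$-partite non-signalling channel $\Lambda$,
$$w(\Lambda)=\sup_p w(p),$$
where $p$ ranges over the $N$-partite Bell correlations obtained from $\Lambda$ by LOSE operations.

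For example, a post-quantum extreme point of the non-signalling set has weight one. It therefore generates correlations whose quantum component is arbitrarily small.

## IV. Discussion

We have shown that the holders of a post-quantum non-signalling channel can always demonstrate its post-quantumness in an ordinary Bell test among themselves. They need only one use of the channel per round and some shared entanglement. The examples of Ref. [3] thus give only quantum correlations because no auxiliary entanglement is supplied. With it, even the post-quantum weight can be recovered from correlations.

We do not claim that the channel can be rebuilt from those correlations. Indeed, some non-signalling measurements cannot be simulated by entanglement-assisted local measurements followed by a non-signalling box [19]. Our results also concern resources specified as channels. They do not address the assemblages of Ref. [20], which record only the marginal states of several characterised parties.

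The general protocol has $2^{O(n^2)}$ settings per party, and we have not optimised its constants. We leave open whether a fixed number of ebits suffices for all resources of given dimensions, whether the square root in (10) can be removed, and whether the supremum in Theorem 6 is always attained.

## Appendix A: Self-testing stage of the protocol

Correlations cannot distinguish a realisation from its complex conjugate, so the self-test leaves two sectors. For a space $\mathcal E=\mathcal E^+\oplus\mathcal E^-$ with sector projectors $\Pi^\pm$, and a unit vector $\phi$, define the isometry
$$W_\phi=|\phi\rangle\otimes\Pi^++|\bar\phi\rangle\otimes\Pi^-.$$

**Lemma 7.** There is an absolute constant $C$ with the following property. If $q$ has a finite-dimensional quantum realisation, then there exist

- finite-dimensional spaces $\mathcal E_k=\mathcal E_k^+\oplus\mathcal E_k^-$,
- a unit vector $\xi=\xi^++\xi^-$ with $\xi^\pm\in\bigotimes_k\mathcal E_k^\pm$,
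- POVMs $\{E^k_{a|U,\phi}\}_a$ on $R_k\otimes\mathcal E_k$,

such that, whenever all $x_k=(U_k,L_k)$ are activation settings, $q(\cdot|\mathbf x)$ is within total variation distance $CN\sqrt{\eta(q)}$ of
$$q'(\mathbf a,\boldsymbol\phi|\mathbf x)=D^{-N}\langle\xi|\bigotimes_kW_{\phi_k}^\dagger E^k_{a_k|U_k,\phi_{k+1}}W_{\phi_k}|\xi\rangle.\tag{A1}$$

*Proof.* Take a realisation with a pure state $\psi$ and projective measurements. Put $\eta=\eta(q)$, and write $A\approx B$ if $\|(A-B)\psi\|=O(\sqrt\eta)$. Every chain of such relations below has bounded length, so all implied constants are absolute.

*1. Commuting strings.* Fix a party $k$. If the setting $x$ assigns a value to a string $P$, let $O_x(P)$ be the $\pm1$ observable for that value. For fixed $x$, these observables commute and are multiplicative in $P$. For each pair $\pm P$ of strings on $R_kS_k$, choose one such setting and put $f_k(P)=O_x(P)$. We omit $k$ when it is fixed. Note that $f(I)=I$ and $f(-P)=-f(P)$.

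If $P=P'\otimes P''$ on $R_kS_k$, then $P\otimes(P')^T_{S_{k-1}}\otimes(P'')^T_{R_{k+1}}$ fixes $\Phi$. Group the last two factors by party, and let $\tilde f(P)$ be the product of the corresponding observables $f_j$, $j\ne k$. Two commuting $\pm1$ observables that disagree with probability at most $\eta$ differ by at most $2\sqrt\eta$ on $\psi$. Hence, for every $x$ that assigns a value to $P$,
$$O_x(P)\approx\tilde f(P)\approx f(P).\tag{A2}$$

If $A\approx B$ are contractions of party $k$, then
$$Af(P)\approx\tilde f(P)A\approx\tilde f(P)B\approx Bf(P).$$
Left multiplication by a unitary also preserves $\approx$. We may therefore substitute relations inside words of bounded length in the operators $f(P)$.

For commuting strings $P,P'$, take a test setting $x$ that assigns values to both. Then
$$f(P)f(P')\approx O_x(P)f(P')\approx O_x(P)O_x(P')=O_x(PP')\approx f(PP').\tag{A3}$$
In particular, $f(P)f(P')\approx f(P')f(P)$.

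*2. The imaginary unit.* A *triple* is a list $t=(P_1,P_2,P_3)$ of strings with $P_1P_2=iP_3$. Its members anticommute pairwise. Put $J_t=f(P_1)f(P_2)f(P_3)$.

Suppose that all members of $t$ commute with all members of $t'$. The strings $P_jP_j'$ then commute and have product $-I$, so (A3) gives
$$J_tJ_{t'}\approx f(P_1P_1')f(P_2P_2')f(P_3P_3')\approx-I.\tag{A4}$$

Modulo signs, the strings commuting with four given strings form a subspace of $\mathbb F_2^{4n}$ of dimension at least $4n-4>2n$. Such a subspace contains an anticommuting pair. Hence any two triples $t,t'$ commute with a third triple $t''$. Then $J_{t''}J_t\approx J_{t''}J_{t'}$ by (A4), and so $J_t\approx J_{t'}$.

Fix one of these operators and call it $J$. We have
$$J^2\approx-I,\qquad f(P)J\approx Jf(P),\qquad f(P_1)f(P_2)\approx Jf(P_3)\ \text{ for every triple}.\tag{A5}$$
The first relation follows from (A4). For the second, replace $J$ by $J_t$ for a triple commuting with $P$. For the third, use $f(P_1)f(P_2)=J_tf(P_3)$.

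Extend $f$ to the Pauli group $G$ by $f(iP)=Jf(P)$. Equations (A3) and (A5) then give
$$f(g)f(g')\approx f(gg')\qquad\text{for all }g,g'\in G.\tag{A6}$$

*3. The state.* Following Ref. [16], define an isometry $V$ and a representation $\pi$ by
$$Vv=|G|^{-1/2}\sum_{h\in G}f(h)v\otimes|h\rangle,\qquad\pi(g)|h\rangle=|hg^{-1}\rangle.$$
Since $\pi(g)Vv=|G|^{-1/2}\sum_hf(hg)v\otimes|h\rangle$, Eq. (A6) yields
$$\pi(g)V\approx Vf(g).\tag{A7}$$

Also $\pi(-I)V=-V$ exactly, so we restrict $\pi$ to the subspace where $\pi(-I)=-I$. On the eigenspaces $\pi(iI)=\pm i$, it is a multiple of the defining representation and of its conjugate, respectively. We can thus identify this subspace with $R_k\otimes S_k\otimes(\mathcal E_k^+\oplus\mathcal E_k^-)$ so that
$$\pi_k(g)=g\otimes\Pi_k^++\bar g\otimes\Pi_k^-.$$

Let $\psi'=\bigotimes_kV_k\,\psi$ and
$$\Omega_k=\mathbb E_P\ \pi_k(P^T_{S_k})\,\pi_{k+1}(P_{R_{k+1}}),$$
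where $P$ is a uniform $n$-qubit string. Equations (A2) and (A7) give $\|(\Omega_k-I)\psi'\|=O(\sqrt\eta)$.

If the sectors of parties $k$ and $k+1$ agree, $\Omega_k$ is the projector onto the maximally entangled state of $S_kR_{k+1}$. If they differ, it is the swap divided by $D$. So all eigenvalues of $\Omega_k$ other than $1$ are at most $1/2$. The $\Omega_k$ commute, and hence $\psi'$ is within $O(N\sqrt\eta)$ of their common fixed space. That is, for some $\xi$ as in the statement,
$$\|\psi'-\Phi\otimes\xi\|=O(N\sqrt\eta).\tag{A8}$$

*4. The activation settings.* Fix a setting $x=(U,L)$ of party $k$. Let $A_{a,\phi}$ be its projectors, with marginals $A_a$ and $A_\phi$. On $S_k\otimes\mathcal E_k$, put
$$B_\phi=|\bar\phi\rangle\langle\bar\phi|\otimes\Pi^++|\phi\rangle\langle\phi|\otimes\Pi^-.$$
For strings $P$ diagonal in $L$, let $\chi_\phi(P)=\langle\bar\phi|P|\bar\phi\rangle$. Then $O_x(P)=\sum_\phi\chi_\phi(P)A_\phi$ and $\pi(P)=\sum_\phi\chi_\phi(P)B_\phi$. Orthogonality of the characters $\chi_\phi$, together with (A2) and (A7), gives
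$$\sum_\phi\|(VA_\phi-B_\phi V)\psi\|^2=\mathbb E_P\|(VO_x(P)-\pi(P)V)\psi\|^2=O(\eta).$$
Thus the two isometries $\sum_\phi|\phi\rangle\otimes VA_\phi$ and $\sum_\phi|\phi\rangle\otimes B_\phi V$ differ by $O(\sqrt\eta)$ on $\psi$.

Complete $\{VA_aV^\dagger\}_a$ to a POVM $\{\tilde A_{a|x}\}_a$ by adding $I-VV^\dagger$ to one element. If every party applies the first isometry, reads $\phi$ and measures this POVM, the statistics are exactly $q(\cdot|\mathbf x)$. Replace the first isometry by the second, one party at a time, and then replace $\psi'$ by $\Phi\otimes\xi$. The statistics change by $O(N\sqrt\eta)$ in total variation.

Since the sectors of $\xi$ are aligned,
$$\bigotimes_kB_{\phi_{k+1}}(\Phi\otimes\xi)=D^{-N/2}\bigotimes_kW^{S_k}_{\bar\phi_{k+1}}W^{R_k}_{\phi_k}\,\xi,$$
where a superscript names the register that the isometry adds. The resulting statistics are therefore (A1), with $E^k_{a|U,\phi}=(W^{S_k}_{\bar\phi})^\dagger\tilde A_{a|U,L(\phi)}W^{S_k}_{\bar\phi}$. ∎

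## Appendix B: No false-positives

The model (A1) is not yet of the form (1). Party $k$ knows $\phi_{k+1}$, holds the padding $\zeta_k$, and may act coherently across the two sectors. We show that the average (2) suppresses all three effects.

### 1. The receiving party

**Lemma 8.** Let $\zeta$ be uniform in $\mathrm{St}_r$ and put $h=2^r$. For a contraction $F$ on $\mathbb C^h\otimes\mathcal H$ and $v\in\mathcal H$,
$$\mathbb E\big\|\big(\langle\zeta|F|\zeta\rangle-\mathbb E\langle\zeta|F|\zeta\rangle\big)v\big\|^2\le\frac{\|v\|^2}{h},\qquad\mathbb E\big\|\langle\bar\zeta|F|\zeta\rangle v\big\|^2\le\frac{2\|v\|^2}{h}.$$

*Proof.* The Clifford group is a 2-design [21], so its orbit $\mathrm{St}_r$ satisfies
$$\mathbb E\,\zeta_i\zeta_j\bar\zeta_k\bar\zeta_l=\frac{\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{h(h+1)}.$$
Put $v_{ij}=\langle i|F|j\rangle v$. Then $\sum_{ij}\|v_{ij}\|^2\le h\|v\|^2$, and
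$$\mathbb E\Big\|\sum_{ij}\bar\zeta_i\zeta_jv_{ij}\Big\|^2=\frac{\|\sum_iv_{ii}\|^2+\sum_{ij}\|v_{ij}\|^2}{h(h+1)},\qquad\mathbb E\Big\|\sum_{ij}\zeta_i\zeta_jv_{ij}\Big\|^2=\frac{\sum_{ij}\langle v_{ij},v_{ij}+v_{ji}\rangle}{h(h+1)}.$$
Subtracting the squared norm of the mean, $\|\sum_iv_{ii}\|^2/h^2$, from the first expression gives the first bound. The Cauchy–Schwarz inequality gives the second. ∎

### 2. The preparing party

**Lemma 9.** Let $e$ map $\mathrm{St}_n$ into the unit ball of a Hilbert space, and let $\tau\in\mathrm{St}_m$. For uniform $U$, $\zeta\in\mathrm{St}_{n-m}$ and $\phi\in\mathrm{St}_n$,
$$\Big(\mathbb E_U\big\|\mathbb E_\zeta\,e\big(U^\dagger(\tau\otimes\zeta)\big)-\mathbb E_\phi\,e(\phi)\big\|^2\Big)^{1/2}\le\frac{\sqrt3}{\sqrt2-1}\sqrt{\frac dD}.$$

*Proof.* We first bound the effect of fixing one stabiliser. Let $r\ge2$ and $h=2^r$. Draw $(P,\phi)$ uniformly among the pairs with $\phi\in\mathrm{St}_r$, $P\ne\pm I$ and $P\phi=\phi$. Both marginals are uniform. Let $\mathsf T$ map a function of $\phi$ to its conditional expectation given $P$.

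There are $h^2-4$ strings other than $\pm I,\pm P$ that commute with $P$. Exactly $h-2$ of them fix $\phi$, and the Clifford unitaries fixing $P$ permute them transitively. Given $P$, each of them thus fixes $\phi$ with probability $1/(h+2)$. Writing $PP'=c_{PP'}P'P$, we obtain
$$(h-1)(\mathsf T\mathsf T^*)_{PP'}=\Pr[P'\phi=\phi\,|\,P]=\delta_{P,P'}+\frac1{h+2}\Big(\frac{1+c_{PP'}}2-\delta_{P,P'}-\delta_{P,-P'}\Big).$$

The matrix $c$ is a submatrix of the tensor product of an $h^2\times h^2$ Hadamard matrix and the $2\times2$ all-ones matrix. Hence $\|c\|\le2h$. The matrix $\delta_{P,P'}+\delta_{P,-P'}$ is positive semidefinite, and the constant matrix vanishes on functions of mean zero. Both $\mathsf T$ and $\mathsf T^*$ preserve means. On functions of mean zero, therefore,
$$\|\mathsf T\|^2\le\frac1{h-1}\Big(1+\frac h{h+2}\Big)\le\frac3h.\tag{B1}$$
This extends coordinate by coordinate to vector-valued functions.

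By absorbing a Clifford unitary into $U$, we may assume $\tau=|0^m\rangle$. For $0\le j\le m$, put
$$e_j(U)=\mathbb E_{\zeta\in\mathrm{St}_{n-j}}\,e\big(U^\dagger(|0^j\rangle\otimes\zeta)\big).$$
We must bound $e_m-e_0$.

Replace $U$ by $(I\otimes U')U$, where $U'$ is a uniform Clifford unitary on the last $n-j$ qubits. This changes neither the distribution of $U$ nor the value of $e_j$. The string $P=U'^\dagger Z_1U'$ is uniform among the strings other than $\pm I$. For uniform $\zeta'$, the state $U'^\dagger(|0\rangle\otimes\zeta')$ is uniform among the stabiliser states fixed by $P$.

For each fixed $U$, apply (B1) with $r=n-j$ to the function $\zeta\mapsto e(U^\dagger(|0^j\rangle\otimes\zeta))-e_j(U)$. This function has mean zero and mean squared norm at most one. We get
$$\mathbb E\|e_{j+1}-e_j\|^2\le3\cdot2^j/D.$$
Summing the square roots over $j=0,\dots,m-1$ proves the lemma. ∎

### 3. Proof of Lemma 2

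By continuity and the compactness of $\mathcal Q$, it suffices to treat $q$ with a finite-dimensional realisation. Lemma 7 and Eq. (5) show that $\hat q(\mathbf a|\tau)$ is within $\kappa\sqrt{\eta(q)}$ of
$$\mathbb E\,\langle\xi|\bigotimes_kG_k|\xi\rangle,\qquad G_k=W_{\phi_k}^\dagger E^k_{a_k|U_k,\phi_{k+1}}W_{\phi_k}.\tag{B2}$$
We will twice use the telescoping bound for contractions on different tensor factors,
$$\Big|\langle\xi|\bigotimes_kG_k-\bigotimes_kH_k|\xi\rangle\Big|\le\sum_k\|(G_k-H_k)\xi\|.\tag{B3}$$

*Removing the padding.* Fix $U_k$ and $\phi_{k+1}$, which are independent of $\zeta_k$. The diagonal sector blocks of $G_k$ have the forms $\langle\zeta_k|F|\zeta_k\rangle$ and $\langle\bar\zeta_k|F|\bar\zeta_k\rangle$. Up to phases, the off-diagonal blocks have the forms $\langle\bar\zeta_k|F|\zeta_k\rangle$ and $\langle\zeta_k|F|\bar\zeta_k\rangle$. In each case, $F$ is a contraction independent of $\zeta_k$.

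Let $H_k(U_k,\phi_{k+1})$ be the average over $\zeta_k$ of the block-diagonal part of $G_k$. Apply Lemma 8 to $\xi^+$ and $\xi^-$, noting that $\bar\zeta_k$ is also uniform. The two diagonal blocks have orthogonal ranges, as do the two off-diagonal blocks. Hence
$$\mathbb E\|(G_k-H_k)\xi\|\le(1+\sqrt2)\sqrt{d/D}.$$
By (B3), replacing every $G_k$ by $H_k$ changes (B2) by at most $N$ times this amount.

*Removing the knowledge of the neighbour's input.* Conditioned on all the unitaries, the operators $H_k$ are independent, since $H_k$ depends only on $\zeta_{k+1}$. We may therefore replace each by its average over $\zeta_{k+1}$.

For fixed $U_k$, apply Lemma 9 to $e(\phi)=H_k(U_k,\phi)\xi$, with $U_{k+1}$ as the random unitary. By (B3), we may replace these averages by $\mathbb E_\phi H_k(U_k,\phi)$, with $\phi$ uniform in $\mathrm{St}_n$. The combined cost of the two replacements is at most
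$$N\Big(1+\sqrt2+\frac{\sqrt3}{\sqrt2-1}\Big)\sqrt{d/D}\le7N\sqrt{d/D}.$$

*The quantum assemblage.* Each $U_k$ now occurs in only one factor, so the remaining average factorises. Let $\mathrm{tr}'$ be the trace over the last $n-m$ qubits of $R_k$, and write $U^+=U$ and $U^-=\bar U$. Define
$$E_a^{k,\pm}=\frac dD\,\mathbb E_{U,\phi}\,\mathrm{tr}'\big[U^\pm\,\Pi^\pm E^k_{a|U,\phi}\Pi^\pm\,(U^\pm)^\dagger\big],\qquad Q_{\mathbf a}^\pm=\langle\xi^\pm|\bigotimes_kE_{a_k}^{k,\pm}|\xi^\pm\rangle.$$
The operators $E_a^{k,\pm}$ form POVMs on $T_k\otimes\mathcal E_k^\pm$ that do not depend on $\tau$. Since $\mathbb E|\zeta\rangle\langle\zeta|=(d/D)I$, the expression we have reached equals
$$\langle\tau|Q^+_{\mathbf a}|\tau\rangle+\langle\bar\tau|Q^-_{\mathbf a}|\bar\tau\rangle=\langle\tau|Q_{\mathbf a}|\tau\rangle,\qquad Q_{\mathbf a}=Q^+_{\mathbf a}+\overline{Q^-_{\mathbf a}}.$$
This is a mixture of two quantum assemblages with weights $\|\xi^\pm\|^2$. Thus $\{Q_{\mathbf a}\}\in\mathcal Q$, and (6) follows. ∎

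## Appendix C: Recovering the post-quantum weight

Here we prove Theorem 6. Put $t=1-\sup_pw(p)$. By monotonicity and (9), it suffices to find $\{Q_{\mathbf a}\}\in\mathcal Q$ with $M_{\mathbf a}\ge tQ_{\mathbf a}$ for all $\mathbf a$. We may assume $t>0$. Write $A\succeq B$ if $A-B$ has non-negative expectation in every product of stabiliser states, one for each party's whole input.

### 1. Positivity on stabiliser states

Let $\mathbf M'$ be any MDI assemblage obtained from $\Lambda$ by LOSE, and let $p_n'$ be its correlations from Sec. II B. By the definition of $t$, we have $p_n'\ge tq_n$ entrywise for some $q_n\in\mathcal Q$. It follows that $\eta(q_n)=0$. The coefficients in (3) are non-negative, so also $\hat p_n'\ge t\hat q_n$.

Apply Lemma 2 and take a convergent subsequence as $n\to\infty$. This gives $\mathbf Q'\in\mathcal Q$ with
$$M'_{\mathbf a}\succeq tQ'_{\mathbf a}\qquad\text{for every outcome }\mathbf a.\tag{C1}$$

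### 2. An auxiliary measurement

Fix unit vectors $\theta_1,\dots,\theta_s\in T$, which may be entangled across the parties. Put $\theta=\theta_1\otimes\dots\otimes\theta_s$ and $h=d^{Ns}$. Let the parties share $\theta$ and take an extra input $T'=T^{(1)}\otimes\dots\otimes T^{(s)}$, where each block is a copy of $T$. They measure each qubit of $T'$ with the matching qubit of $\theta$ in the Bell basis.

The joint outcome $\mathbf b$ labels one of the $h^2$ unsigned strings $\sigma_{\mathbf b}$. This quantum MDI assemblage has the rank-one elements
$$\Theta_{\mathbf b}=\frac1h\,|\overline{\sigma_{\mathbf b}\theta}\rangle\langle\overline{\sigma_{\mathbf b}\theta}|.$$

We claim that there is $\{Q'_{\mathbf a,\mathbf b}\}\in\mathcal Q$ with
$$M_{\mathbf a}\otimes\Theta_{\mathbf b}\succeq tQ'_{\mathbf a,\mathbf b},\qquad d^{-N}\sum_{\mathbf a}\mathrm{tr}_T\,Q'_{\mathbf a,\mathbf b}=\Theta_{\mathbf b}.\tag{C2}$$

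To see this, apply (C1) to $\mathbf M\otimes\boldsymbol\Theta^{\otimes r}$, and call the resulting quantum assemblage $\mathbf Q^{(r)}$. Feed the maximally mixed state into $T$. Feed an independent uniform Pauli eigenstate into each qubit of the $r$ copies of $T'$, and record the inputs and outcomes of these copies.

Under $\mathbf M\otimes\boldsymbol\Theta^{\otimes r}$, the record has a product distribution $\nu^{\otimes r}$. Under $\mathbf Q^{(r)}$, it has a distribution $\mu\le\nu^{\otimes r}/t$. By superadditivity of the relative entropy with respect to a product distribution, the marginals of $\mu$ satisfy
$$\sum_{\ell=1}^rD_{\rm KL}(\mu_\ell\|\nu)\le D_{\rm KL}(\mu\|\nu^{\otimes r})\le\log(1/t).$$

Keep a copy $\ell$ with $D_{\rm KL}(\mu_\ell\|\nu)\le\log(1/t)/r$. Feed maximally mixed states into the other copies and discard their outcomes. The resulting quantum assemblage satisfies the first condition in (C2). Now take a limit point as $r\to\infty$. It also satisfies the second condition, by Pinsker's inequality and the tomographic completeness of Pauli eigenstates.

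### 3. Positivity on all states

The operators $Q'_{\mathbf a,\mathbf b}$ are positive and $\Theta_{\mathbf b}$ has rank one. The second condition in (C2) therefore forces
$$Q'_{\mathbf a,\mathbf b}=Q_{\mathbf a}^{\mathbf b}\otimes\Theta_{\mathbf b}$$
for some positive operators $Q_{\mathbf a}^{\mathbf b}$. Feeding the maximally mixed state into $T'$ and discarding $\mathbf b$ shows that
$$Q_{\mathbf a}=h^{-2}\sum_{\mathbf b}Q_{\mathbf a}^{\mathbf b}$$
defines an element of $\mathcal Q$.

Fix $j$ and $\mathbf b$, and let $\sigma$ be the factor of $\sigma_{\mathbf b}$ on block $j$. Prepare $TT^{(j)}$ in the standard maximally entangled state and apply $\sigma$ to $T$. Leave the other blocks maximally mixed. This state $\rho$ is a mixture of products of local stabiliser states, because each entangled pair of qubits belongs to a single party. For every operator $A$ on $T$,
$$\mathrm{tr}\big[(A\otimes\Theta_{\mathbf b})\rho\big]=h^{-2}\langle\theta_j|A|\theta_j\rangle.$$

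The first condition in (C2) thus gives $\langle\theta_j|M_{\mathbf a}-tQ_{\mathbf a}^{\mathbf b}|\theta_j\rangle\ge0$. Averaging over $\mathbf b$, we obtain
$$\langle\theta_j|M_{\mathbf a}-tQ_{\mathbf a}|\theta_j\rangle\ge0\qquad\text{for all }j\text{ and }\mathbf a.$$
Each vector imposes a closed condition on the compact set $\mathcal Q$, and we have shown that any finitely many of these conditions can be met together. Hence one element of $\mathcal Q$ meets them all, and it satisfies $M_{\mathbf a}\ge tQ_{\mathbf a}$. ∎

## Appendix D: A Bob-with-input example with one ebit

Consider the assemblage of Ref. [3],
$$\sigma_{a|xy}=\tfrac14\big(I+(-1)^aP_x^{T^y}\big),\qquad(P_1,P_2,P_3)=(X,Y,Z),\quad a,y\in\{0,1\},$$
where $T^y$ denotes transposition when $y=1$. Measuring Bob's system gives only quantum correlations [3], and Ref. [10] activates this assemblage with a third party. We show that one ebit between Alice and Bob is enough.

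In the following game, Alice receives a uniform $x\in\{1,2,3\}$ and returns a bit $\alpha$. Bob receives a uniform bit $y$ and returns three bits with $b_1\oplus b_2\oplus b_3=y$. They win if $\alpha=b_x$.

To play, Alice feeds $x$ into the assemblage and obtains $a$. She measures $P_x$ on her half of the ebit, obtains $(-1)^c$, and returns $\alpha=a\oplus c$. Bob feeds in $y$. On the output qubit and his half of the ebit, he measures the three commuting observables $P_j^{T^y}\otimes P_j^T$, with outcomes $(-1)^{b_j}$.

The product of these observables is $(-1)^yI$, so Bob's answer has the required parity. His two qubits are in an eigenstate of the $x$-th observable with eigenvalue $(-1)^{a+c}$. The parties therefore always win.

Now take any quantum strategy, with a pure state $\psi$ and projective measurements. Let $A_x$ and $B_{j|y}$ be the $\pm1$ observables for the answers, so that $B_{1|y}B_{2|y}B_{3|y}=(-1)^yI$. If $\epsilon_{xy}$ is the losing probability on input $(x,y)$, then $\|(A_x-B_{x|y})\psi\|=2\sqrt{\epsilon_{xy}}$. Replacing Bob's observables one at a time gives
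$$\big\|(-1)^y\psi-A_3A_2A_1\psi\big\|\le2\sum_x\sqrt{\epsilon_{xy}}.$$

Adding the cases $y=0$ and $y=1$, and using the triangle and Cauchy–Schwarz inequalities, we find $2\le12\sqrt\epsilon$, where $\epsilon$ is the mean losing probability. Quantum strategies thus win with probability at most $35/36$. Any quantum component of the activated correlation would have to win with certainty, so this bipartite correlation has post-quantum weight one.

## References

1. N. Gisin, Helv. Phys. Acta **62**, 363 (1989); L. P. Hughston, R. Jozsa and W. K. Wootters, Phys. Lett. A **183**, 14 (1993).
2. A. B. Sainz, N. Brunner, D. Cavalcanti, P. Skrzypczyk and T. Vértesi, Phys. Rev. Lett. **115**, 190403 (2015).
3. A. B. Sainz, M. J. Hoban, P. Skrzypczyk and L. Aolita, Phys. Rev. Lett. **125**, 050404 (2020).
4. E. G. Cavalcanti, M. J. W. Hall and H. M. Wiseman, Phys. Rev. A **87**, 032306 (2013).
5. B. Zjawin, D. Schmid, M. J. Hoban and A. B. Sainz, Quantum **7**, 1134 (2023).
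6. M. Piani, J. Opt. Soc. Am. B **32**, A1 (2015).
7. D. Beckman, D. Gottesman, M. A. Nielsen and J. Preskill, Phys. Rev. A **64**, 052309 (2001).
8. D. Schmid, H. Du, M. Mudassar, G. Coulter-de Wit, D. Rosset and M. J. Hoban, Quantum **5**, 419 (2021).
9. A. B. Sainz, P. Skrzypczyk and M. J. Hoban, *Activation of post-quantum steering*, arXiv:2406.10570.
10. B. Zjawin, M. J. Hoban, P. Skrzypczyk and A. B. Sainz, *Activation of post-quantumness in bipartite generalised EPR scenarios*, arXiv:2406.10697.
11. J. Bowles, I. Šupić, D. Cavalcanti and A. Acín, Phys. Rev. Lett. **121**, 180503 (2018); Phys. Rev. A **98**, 042336 (2018).
12. A. B. Grilo, *A simple protocol for verifiable delegation of quantum computation in one round*, arXiv:1711.09585.
13. D. Aharonov, M. Ben-Or and E. Eban, *Interactive proofs for quantum computations*, arXiv:0810.5375.
14. A. Natarajan and T. Vidick, *A quantum linearity test for robustly verifying entanglement*, STOC 2017.
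15. A. Coladangelo, A. B. Grilo, S. Jeffery and T. Vidick, *Verifier-on-a-leash*, EUROCRYPT 2019.
16. W. T. Gowers and O. Hatami, Sb. Math. **208**, 1784 (2017).
17. F. Buscemi, Phys. Rev. Lett. **108**, 200401 (2012).
18. A. C. Elitzur, S. Popescu and D. Rohrlich, Phys. Lett. A **162**, 25 (1992).
19. Hari Krishnan SV, A. Sanpera and S. S. Bhattacharya, *Genuinely nonlocal no-signaling measurements: quantum theory and beyond*, arXiv:2612.13158.
20. A. B. Sainz, *Postquantum steering in scenarios with multiple characterised parties*, arXiv:2604.07078.
21. C. Dankert, R. Cleve, J. Emerson and E. Livine, Phys. Rev. A **80**, 012304 (2009).
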